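\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\len}{\operatorname{len}}

\title{Lossless Prioritized Embeddings, One Fold at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a weighted tree whose vertices are ranked $v_1,\dots,v_n$. Elkin and Neiman, and independently Filtser, Gottlieb and Krauthgamer, proved that $T$ has an isometric embedding into $\ell_\infty$ in which the image of $v_j$ is supported on the first $O(\log j)$ coordinates. Both proofs first construct an embedding for a set of terminals, and then derive the prioritized embedding from it.

We give a direct proof by one short induction. It is the classical separator recursion of Linial, London and Rabinovich with two changes: the vertex $v_j$ has weight $1/j^2$, and each step folds the single path from the root to the separator. The image of $v_j$ is supported on the first $7\log_2 j$ coordinates. We also give a short proof for the other lossless embedding of Elkin and Neiman, the prioritized version of Matou\v{s}ek's embedding of general metrics.
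\end{abstract}

\section{Introduction}

A map $f$ from a finite metric space $(X,d)$ to $\ell_\infty$ is {\em non-expanding} if $\|f(x)-f(y)\|_\infty\le d(x,y)$ for all $x,y\in X$, and {\em isometric} if equality always holds. We view the images as finitely supported sequences, and write $\len(z)$ for the position of the last nonzero entry of $z$, with $\len(0)=0$. Suppose the points are ranked $x_1,\dots,x_n$. Then $f$ has {\em prioritized dimension} $\beta(\cdot)$ if $\len(f(x_j))\le\beta(j)$ for all $j$. A non-expanding $f$ has {\em prioritized distortion} $\alpha(\cdot)$ if $\|f(x_j)-f(y)\|_\infty\ge d(x_j,y)/\alpha(j)$ for all $j$ and $y$. These notions are due to Elkin, Filtser and Neiman \cite{EFN18}.

Linial, London and Rabinovich \cite{LLR95} embedded every $n$-vertex tree isometrically into $\ell_\infty^{O(\log n)}$. This is optimal up to the constant factor, for which see \cite{C26}. Elkin and Neiman \cite[Theorem 1]{EN22} strengthened the bound to prioritized dimension $O(\log j)$. Their proof has three layers. It begins with a sequence of path foldings that merges a set $K$ of terminals into one vertex, and describes the pairs whose distance this sequence may change. A separator recursion on the folding points then restores these distances with $O(\log|K|)$ coordinates. Finally, the whole construction is iterated over terminal sets of doubly exponentially growing sizes. The independent proof of Filtser, Gottlieb and Krauthgamer \cite{FGK24} also goes through an embedding for a set of terminals. We know of no other proof.

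Our main purpose is to prove this theorem directly (Theorem~\ref{thm:tree}). We use no terminal embedding and no partition into priority classes, and we add no auxiliary vertices. The only folding that we analyze is that of one path in one tree, and it is described by an explicit formula. The proof is self-contained, and gives prioritized dimension $7\log_2 j$.

The second lossless embedding of Elkin and Neiman \cite[Theorem 2]{EN22} is a version of Matou\v{s}ek's embedding \cite{Mat96} of general metrics. It has prioritized distortion $2\lceil k\log j/\log n\rceil-1$ and dimension $O(k\cdot n^{1/k}\log n)$. We reprove it in Section~\ref{sec:general}, which is independent of Section~\ref{sec:trees}. The remaining results of \cite{EN22} are not treated here.

\subsection{Technical Overview}

\paragraph{Trees.}
The embedding of \cite{LLR95} splits the tree at a separator $c$ into subtrees $T_1,T_2$, and embeds them recursively in the same coordinates. It translates the two embeddings so that they agree at $c$, and adds a coordinate for the pairs in $T_1\times T_2$. If the separators are balanced with respect to the weights $1/j^2$, then $v_j$ leaves the recursion after $O(\log j)$ levels. This is the familiar principle of weight-balanced search trees \cite{Meh75}. Weights that depend on priorities were also used for routing in trees in \cite{EFN18}.

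The obstacle is the translation. Say that a root $r\in T_1$ is mapped to $0$. The image of $c$ may have many nonzero coordinates, and this vector is added to all of $T_2$. We therefore apply the folding operation of \cite{EN22} to the path from $r$ to $c$, {\em inside} the recursive step. The distances that this fold shortens are all restored by one coordinate. After it, $c$ is the root of both subproblems, so both recursive embeddings vanish at $c$ and need no translation. Each level thus costs two coordinates, and multiplies the weight by at most $2/3$. The interaction between different folds never has to be examined, since the induction hypothesis applies to the folded tree as to any other.

\paragraph{General metrics.}
The proof in \cite{EN22} duplicates the points of high priority, finds two balls of comparable cardinality, and estimates the probability that a random set hits one and misses the other. We keep Matou\v{s}ek's alternating balls, but sample {\em nested} sets, as in the distance oracle of Thorup and Zwick \cite{TZ05}. Points of high priority are exempt from the first rounds of sampling, as in the prioritized oracle of \cite{EFN18}. It is then enough to look at the first ball that is missed, and the cardinalities of the balls play no role.

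\section{Prioritized Embedding of Trees}\label{sec:trees}

All trees are finite and have non-negative edge lengths. We allow length $0$, so distinct vertices may be at distance $0$, in which case an isometric map gives them the same image.

\subsection{Folding a Single Path}

We fold a path by sorting its vertices according to their distance from the nearer endpoint.

\begin{claim}\label{claim:fold}
Let $r,c$ be vertices of a tree $T$. There are a tree $T'$, whose vertex set is $V(T)$ with $r$ and $c$ identified, and a function $\psi:V(T)\to\R$ with $\psi(r)=0$, such that for all $u,v\in V(T)$,
\[
d_T(u,v)=\max\big\{\,|\psi(u)-\psi(v)|\,,\ d_{T'}(u,v)\,\big\}~.
\]
\end{claim}
\begin{proof}
If $r=c$, take $T'=T$ and $\psi=0$. Otherwise let $P$ be the path from $r$ to $c$, and let $L$ be its length. For a vertex $u$, let $p_u$ be the first vertex of $P$ on the path from $u$ to $r$, and put
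\[
a_u=d_T(r,p_u)~,\qquad b_u=d_T(u,p_u)~,\qquad h_u=\min\{a_u,L-a_u\}~.
\]
Delete the edges of $P$. List its vertices in non-decreasing order of $h$, beginning with $r,c$, and join consecutive ones by an edge whose length is the difference of their $h$ values. We have replaced a path by another path on the same vertices, so we still have a tree. Let $T'$ be this tree with the zero-length edge $\{r,c\}$ contracted. Call $u$ {\em left} if $a_u\le L/2$, and {\em right} otherwise. Define
\[
\psi(u)=\begin{cases} a_u-b_u & \text{if $u$ is left,}\\ a_u+b_u & \text{if $u$ is right.}\end{cases}
\]
Then $\psi(r)=0$. If $p_u=p_v$, the path between $u$ and $v$ is unchanged, and $|\psi(u)-\psi(v)|=|b_u-b_v|\le d_T(u,v)$, so the assertion holds. If $p_u\ne p_v$, then
\[
d_T(u,v)=b_u+|a_u-a_v|+b_v~,\qquad d_{T'}(u,v)=b_u+|h_u-h_v|+b_v~.
\]
Since $|h_u-h_v|\le|a_u-a_v|$, we get $d_{T'}(u,v)\le d_T(u,v)$, with equality when $u,v$ are both left or both right. The definition of $\psi$ gives $|\psi(u)-\psi(v)|\le d_T(u,v)$, with equality when one is left and the other is right.
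\end{proof}

\subsection{The Recursive Embedding}

We need the standard weighted separator for trees, and include its proof.

\begin{claim}\label{claim:separator}
Let the vertices of a tree $T$ have non-negative weights with sum $W>0$. Then $T$ is the union of two subtrees $T_1,T_2$ with exactly one common vertex $c$, such that each set $V(T_i)\setminus\{c\}$ weighs at most $2W/3$.
\end{claim}
\begin{proof}
Root $T$ anywhere, and let $c$ be a lowest vertex whose subtree weighs more than $W/2$. Each component of $T-c$ weighs at most $W/2$. Put each component in a group of its own. As long as there are at least three groups, merge the two lightest; their union weighs at most $2W/3$. We end with two groups, possibly empty, and add $c$ to both.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $T$ be a tree with root $r$, in which every vertex $v\ne r$ has a weight $w(v)>0$, and let $W$ be the sum of these weights. There is an isometric map $f:V(T)\to\ell_\infty$ with $f(r)=0$ and
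\[
\len(f(v))\le 2+2\log_{3/2}\frac{W}{w(v)}\qquad\text{for all } v\neq r~.
\]
\end{lemma}
\begin{proof}
We use induction on the number of non-root vertices. If there are none, take $f=0$. Otherwise set $w(r)=0$, and take $T_1,T_2,c$ from Claim~\ref{claim:separator}, numbered so that $r\in T_1$. Apply Claim~\ref{claim:fold} to the tree $T_1$ and the vertices $r,c$, to obtain $T_1'$ and $\psi$. Root $T_1'$ at the vertex that represents $r$ and $c$, and root $T_2$ at $c$.

The sets of non-root vertices of these two trees are $U_1=V(T_1)\setminus\{r,c\}$ and $U_2=V(T_2)\setminus\{c\}$. Each weighs at most $2W/3$, and in particular is a proper subset of $V(T)\setminus\{r\}$. The induction hypothesis therefore gives isometric maps $g_1$ on $T_1'$ and $g_2$ on $T_2$, with
\[
g_1(r)=g_1(c)=g_2(c)=0~.
\]
Write $d=d_T$, and place two new coordinates in front of the old ones:
\[
f(u)=\begin{cases}
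\big(\,d(r,c)-d(u,c),\ \psi(u),\ g_1(u)\,\big) & \text{if } u\in T_1~,\\[2pt]
\big(\,d(r,c)+d(u,c),\ \psi(c),\ g_2(u)\,\big) & \text{if } u\in T_2~.
\end{cases}
\]
The two expressions agree at $c$, and $f(r)=0$.

\paragraph{Isometry.}
On each of $T_1,T_2$, the first coordinate is non-expanding by the triangle inequality. The remaining coordinates form an isometric map on $T_1$ by Claim~\ref{claim:fold} and the choice of $g_1$, and on $T_2$ by the choice of $g_2$. So $f$ is isometric on each of the two subtrees. For $u\in T_1$ and $v\in T_2$ it follows that
\[
\|f(u)-f(v)\|_\infty\le\|f(u)-f(c)\|_\infty+\|f(c)-f(v)\|_\infty=d(u,c)+d(c,v)=d(u,v)~,
\]
and the first coordinate attains this bound.

\paragraph{Dimension.}
We have $\len(f(c))\le 2$, which suffices as $w(c)\le W$. Any other vertex $v\ne r$ lies in some $U_i$, and then
\[
\len(f(v))\le 2+\len(g_i(v))\le 4+2\log_{3/2}\frac{2W/3}{w(v)}=2+2\log_{3/2}\frac{W}{w(v)}~.\qedhere
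\]
\end{proof}

\begin{theorem}\label{thm:tree}
For every weighted tree and every ranking $v_1,\dots,v_n$ of its vertices, there is an isometric embedding into $\ell_\infty$ with prioritized dimension $7\log_2 j$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:weighted} with $r=v_1$ and $w(v_j)=1/j^2$ for $j\ge2$. Then $f(v_1)=0$, and
$W\le\sum_{j\ge2}\big(\frac1{j-1/2}-\frac1{j+1/2}\big)=\frac23$.
Hence for $j\ge 2$,
\[
\len(f(v_j))\le 2+2\log_{3/2}(2j^2/3)=4\log_{3/2}j\le 7\log_2 j~.\qedhere
\]
\end{proof}

The theorem also covers tree metrics with Steiner vertices: rank these vertices last, and discard their images.

\section{Prioritized Embedding of General Metrics}\label{sec:general}

Let $(X,d)$ be a metric space with ranking $x_1,\dots,x_n$, where $n\ge2$, and fix an integer $k\ge1$. The {\em level} of $x_j$ is $\lambda(x_j)=\max\{1,\lceil k\log j/\log n\rceil\}$. Levels lie in $\{1,\dots,k\}$, and at most $n^{i/k}$ points have level $i$. Put $p=1/(3n^{1/k})$.

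\paragraph{Construction.}
Sample a chain $X=A_0\supseteq A_1\supseteq\dots\supseteq A_k$ as follows. A point $x\in A_{t-1}$ always remains in $A_t$ if $t\le k-\lambda(x)$, and otherwise remains with probability $p$, by an independent coin toss. The chain contributes the $k$ non-expanding coordinates $d(\cdot,A_1),\dots,d(\cdot,A_k)$, where an empty set contributes the zero coordinate. Let $f$ be the concatenation of the coordinates of $m=\lceil 12n^{1/k}\ln n\rceil$ independent chains.

\paragraph{Analysis.}
Consider one chain. A point of level $i$ reaches $A_k$ with probability $p^i$, so
\begin{equation}\label{eq:empty}
\Pr[A_k\ne\emptyset]\le\sum_{i=1}^k n^{i/k}p^i=\sum_{i=1}^k3^{-i}<\frac12~.
\end{equation}
Fix distinct points $x,y$ with $i=\lambda(x)\le\lambda(y)$, and let $\delta=d(x,y)/(2i-1)$. For $0\le b\le i$ write $C_b=A_{k-i+b}$, and let $z_b$ be $x$ for even $b$ and $y$ for odd $b$. Let $B_0=\{x\}$, and for $1\le b\le i$ let $B_b$ be the open ball of radius $b\delta$ around $z_b$. The sets $B_{b-1}$ and $B_b$ are disjoint, because $(2b-1)\delta\le d(x,y)$.

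Let ${\cal E}_b$ be the event that $b$ is the first index with $B_b\cap C_b=\emptyset$. We always have $x\in C_0$, and $C_i=A_k$. So by \eqref{eq:empty}, the disjoint events ${\cal E}_1,\dots,{\cal E}_i$ have total probability at least $1/2$.

Fix values of $C_0,\dots,C_{b-1}$ that are consistent with ${\cal E}_b$, and pick $u\in B_{b-1}\cap C_{b-1}$. Given these values, ${\cal E}_b$ depends only on the next coin tosses of points in $B_b$, and $u\notin B_b$. Thus, conditioned also on ${\cal E}_b$, the point $u$ remains in $C_b$ with probability at least $p$. When it does,
\[
d(z_{b-1},C_b)\le(b-1)\delta\qquad\text{and}\qquad d(z_b,C_b)\ge b\delta~,
\]
so $x$ and $y$ differ by at least $\delta$ in the coordinate of $C_b$. Summing over $b$, a chain has such a coordinate with probability at least $p/2$. All $m$ chains fail with probability at most $e^{-pm/2}\le n^{-2}$. By a union bound, with probability at least $1/2$ this happens for none of the $\binom n2$ pairs. We have obtained the following theorem.

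\begin{theorem}\label{thm:general}
For every integer $k\ge1$, every ranked metric space on $n\ge 2$ points has a non-expanding embedding into $\ell_\infty$ of dimension $k\lceil 12n^{1/k}\ln n\rceil$, whose prioritized distortion is $1$ for $j=1$ and $2\big\lceil\frac{k\log j}{\log n}\big\rceil-1$ for $j\ge2$.
\end{theorem}

\end{document}
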